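\documentclass[preprint,aps,prd,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm,bm}
\usepackage[most]{tcolorbox}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\tP}{\widetilde\Pi}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{How Much Does Recoil Squeeze Gravitons?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gravitons emitted through the linear coupling to a macroscopic source are normally assigned a coherent state, and squeezing is sought in pair-production vertices. We show that the linear coupling squeezes far more strongly once the source is free to recoil. For a source of mass $M$ that radiates a narrow line of power $P$ and frequency $k$ for a time $T$, we solve the emission problem without a Gaussian approximation. Matching upper and lower bounds give the squeezing parameter $r=\ln(kPT^2/M)+O(1)$, which contains no Planck suppression. For the superradiant axion cloud recently proposed to yield up to $10^6$--$10^7$ squeezed gravitons, we obtain $r\ge28.6$ and more than $10^{24}$ squeezed gravitons in a single mode. We also determine the noise floor set by momentum lost to other particles. With estimates of axion emission and self-gravity included, light clouds retain $r\simeq11$ and $10^{10}$ squeezed gravitons. The squeezed modes cover the whole sky, so no local detection is claimed.
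\end{abstract}

\maketitle

\subsection*{\emph{Avoiding the Planck Suppression of Graviton Squeezing}}

Quantum effects in gravitational waves (GW) are usually controlled by a ratio of the wave energy to the Planck mass, and single gravitons are notoriously hard to observe~\cite{Dyson}. Squeezed states offer a collective alternative~\cite{PWZ}. Excess noise can be imitated by a classical background, but noise \emph{below} the vacuum level cannot~\cite{Carney}. It is therefore natural to ask how far below that level an astrophysical source can go.

Dorlis, Mavromatos, Sarkar and Vlachos (DMSV)~\cite{Essay,Letter,Long} proposed the superradiant axion cloud of a rotating black hole (BH) as such a source. In their mechanism two axions of mass $\mu_b$ fuse into a graviton pair. Over a time $T$, the Hilbert--Schmidt norm of the squeezing kernel obeys
\begin{equation}\label{dmsv}
r_{\rm tot}^2\lesssim2.5\times10^{-15}\,\mu_bT .
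\end{equation}
For $\mu_bT$ of a few times $10^{16}$ this allows $r_{\rm tot}\simeq8$, and hence up to $\sinh^2r_{\rm tot}\sim10^6$--$10^7$ gravitons.\footnote{The range $60$--$70$ quoted for $r$ in~\cite{Essay} corresponds to $r_{\rm tot}^2$ in~\cite{Letter}.} The latest account~\cite{Talk} keeps this ceiling, and stresses that $r_{\rm tot}$ is not the squeezing of any individual mode.

Other proposals use the nonlinearities of binaries and ringdown~\cite{Kanno,Guerreiro,MW}. Large squeezing is also allowed in the parameter space of a model of shockwave scattering~\cite{SRV}. The obstacles to observing squeezing from a distant source are analysed in~\cite{Miyauchi,Fang}.

Almost all the gravitons of the cloud, about $10^{76}$ of them, come from the vertex \emph{linear} in the graviton field. DMSV set this vertex aside because it generates a coherent state. That is true of a source held at a fixed position. An isolated source, however, must recoil.

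\begin{tcolorbox}[colback=white,colframe=black,title=\textbf{The Recoil Mechanism},boxrule=0.8pt,arc=2mm]
Shot noise in the graviton flux kicks the BH and its cloud. The resulting displacement is imprinted on the phase of the later radiation. Momentum conservation thus ties the phase of the wave to its own amplitude fluctuations, and one combination of the two falls far below the vacuum noise.
\end{tcolorbox}

Theorems~\ref{t1} and~\ref{t2} below are exact for the Hamiltonian~\eqref{H}. Proposition~\ref{p4} shows, at linear order in fluctuations, that the effect does not depend on the idealisations in that Hamiltonian. The loss rates and lifetimes assigned to real clouds are estimates, and are identified as such.

\subsection*{\emph{Radiation pushes back: From Mirrors and Nanospheres to Black Holes}}

In optics this mechanism is called \emph{ponderomotive squeezing}. It is well known for cavity mirrors~\cite{Fabre,Mancini} and for the free test masses of interferometers~\cite{Kimble}. It has been observed in light scattered into free space by a levitated nanosphere~\cite{Militaru,Magrini}, which is the closest analogue of our setting. The random walk of a BH under emission was studied for Hawking quanta by Page~\cite{Page}, and its effect on that radiation by Flanagan~\cite{Flanagan}. We take the physical idea from these works. What we add is its application to a source squeezing its own GW, together with bounds valid beyond the usual linearisation in the displacement.

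We set $\hbar=c=1$ and $\kappa=M_{\rm Pl}^{-1}=\sqrt{8\pi G}$, and start from the vertex of~\cite{Essay},
\begin{equation}\label{S1}
S^{(1)}=\frac\kappa2\int dt\,d^3y\;h_{ij}(t,\bm y)\,T^{ij}(t,\bm y-\bm x).
\end{equation}
As in~\cite{Essay}, the internal motion of the source is classical. The one change is that the centre of mass $\bm x$ is an operator, with momentum $\bm p$ and mass $M$. Creating a graviton of momentum $\bm k$ then carries the factor $e^{-i\bm k\cdot\bm x}$.

For a narrow emission line we use the standard input--output description~\cite{GC}. A quantum is labelled by $z=(t,\bm n,\sigma)$, which specifies its emission time $t\in[0,T]$, its direction, and its helicity or species. Its momentum is $\bm k(z)=k_\sigma(t)\bm n$, and $[a(z),a^\dagger(z')]=\delta(z,z')$. The Hamiltonian is
\begin{equation}\label{H}
H(t)=\frac{\bm p^2}{2M}+i\sum_\sigma\int d^2n\,\Big[\beta(z)\,e^{-i\bm k(z)\cdot\bm x}a^\dagger(z)-{\rm h.c.}\Big].
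\end{equation}
The amplitude $\beta$ is fixed by the classical waveform: $d\nu=|\beta|^2dz$ is the mean number of quanta emitted in $dz$.

We write $\G$ for the graviton labels and $\U$ for any unobserved species, such as escaping axions. The mean graviton number is $N=\nu(\G)$. The two momentum-diffusion tensors are defined by
\begin{equation}
\mathsf D_{ij}(t)\,dt=\int_{\G,\,dt}k_ik_j\,d\nu,\qquad
\mathsf D'_{ij}(t)\,dt=\int_{\U,\,dt}k_ik_j\,d\nu .
\end{equation}
A line of frequency $k$ and power $P$ has $\operatorname{tr}\mathsf D=kP$. We assume the following.
\begin{itemize}
\item[(a)] The measure $\nu$ is finite and the momenta are bounded. For each species, $\nu$ is invariant under spatial inversion.
\item[(b)] A fixed unit vector $\bm e$ is an eigenvector of $\mathsf D(t)$, with bounded eigenvalue $D(t)\ge D_{\min}>0$. Moreover $\bm e\cdot\mathsf D'\bm e\le\eta D$.
\end{itemize}
The $2p$ cloud has an axisymmetric, inversion-symmetric flux, so we can choose $\bm e$ with $D\ge kP/3$. The number $\eta$ measures the recoil noise that gravitons do not account for.

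The field starts in the vacuum, and the centre of mass in a state $\varphi$. Mixed states are included by purification.

\emph{Exact solution.} The emission operators in~\eqref{H} are multiples of unitaries, so the damping between emissions is a c-number. The usual time-ordered solution~\cite{GC,HP} gives the amplitude for emitting the set $\omega=\{z_1,\dots,z_m\}$:
\begin{equation}\label{Psi}
\Psi(\omega)=e^{-\frac12\int d\nu}\prod_{z\in\omega}\beta(z)\;U_\omega(T)\,\varphi .
\end{equation}
Here $U_\omega(t)$ is free evolution up to time $t$, interrupted by the kicks $e^{-i\bm k(z_l)\cdot\bm x}$ at the times $t_l$.

The squared prefactor in~\eqref{Psi} is the law of a Poisson process $\Pi$ with intensity $\nu$. Removing this prefactor and the unitary $U_\omega(T)$ represents state vectors as random vectors $F(\omega)$ in the centre-of-mass Hilbert space. The norm is $\|F\|^2=\mathbb E|F(\omega)|^2$, and $\Psi$ becomes the constant $\varphi$.

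Let $\tP=\Pi-\nu$. By (a) the mean force vanishes, so the position at time $t$ is
\begin{equation}\label{xt}
\bm x(t)=U_\omega(t)^{-1}\bm x\,U_\omega(t)=\bm x+\frac{\bm p\,t}{M}-\frac1M\int_{t'<t}(t-t')\,\bm k(z')\,d\tP(z').
\end{equation}
Inserting one more kick gives
\begin{equation}
U_\omega(T)^{-1}U_{\omega\cup\{z\}}(T)=e^{-i\theta(z)},\qquad\theta(z)\equiv\bm k(z)\cdot\bm x(t).
\end{equation}

Consider a graviton mode $A=\int g^*\beta^*a\,dz$, where $g$ vanishes on $\U$. It is normalised when $\int|g|^2d\nu=1$. Annihilation adds a point to the argument of~\eqref{Psi}, and creation sums over the removal of one. Hence
\begin{equation}\label{AA}
A\Psi=\int g^*e^{-i\theta}d\nu\;\varphi,\qquad A^\dagger\Psi=\int g\,e^{i\theta}d\Pi\;\varphi .
\end{equation}
The quadrature $Q=A+A^\dagger$ therefore satisfies
\begin{equation}\label{Q}
Q\Psi=\Big[\,2\int(\re g\,\cos\theta-\im g\,\sin\theta)\,d\nu+\int g\,e^{i\theta}d\tP\,\Big]\varphi .
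\end{equation}

The operator $\theta(z)$ depends only on \emph{earlier} emissions. For any square-integrable integrand $F$ with this property, $\int F\,d\tP$ has zero mean and obeys the It\^o isometry~\cite{IW}
\begin{equation}\label{ito}
\Big\|\int F\,d\tP\Big\|^2=\int\|F\|^2d\nu .
\end{equation}

\emph{Localisation.} Our error terms involve the spread of the source in units of the wavelength,
\begin{equation}
\vartheta=\sup_{z\in\G}\|\theta(z)^3\varphi\|^{1/3}.
\end{equation}
H\"older's inequality gives $\|\theta\varphi\|\le\vartheta$ and $\|\theta^2\varphi\|\le\vartheta^2$.

To bound $\vartheta$, let $\vartheta_0$ be the same quantity for the free motion $\bm x+\bm pt/M$. Let $k$ bound the graviton momenta, $k_+$ all momenta, and $D_+$ the eigenvalues of $\mathsf D+\mathsf D'$. If $D_+T\ge3k_+^2$, then
\begin{equation}\label{theta}
\vartheta\le\vartheta_0+2s,\qquad s^2=\frac{k^2D_+T^3}{3M^2}.
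\end{equation}
Indeed, the recoil part of $\theta$ is a symmetric compound Poisson variable. Its variance is at most $s^2$, and its jumps are at most $kk_+T/M\le s$. Its cumulants thus obey $c_{2m}\le s^{2m}$, and its sixth moment is $c_6+15c_4c_2+15c_2^3\le31s^6<(2s)^6$. Minkowski's inequality gives~\eqref{theta}.

\subsection*{\emph{Amount of Squeezing and Number of Squeezed Gravitons}}

Let $V$ be the variance of $Q$ for a normalised mode, so that $V=1$ in any coherent state. We define $r=-\frac12\ln V$. For orthogonal modes with $V_j<1$ we define
\begin{equation}
n_{\rm sq}=\sum_j\sinh^2r_j .
\end{equation}
For a squeezed vacuum and its Takagi modes, this is the graviton number counted by DMSV.

For a general state, $n_{\rm sq}$ counts quanta that no classical noise can explain. If $V'$ is the variance of the conjugate quadrature, then $VV'\ge1$. The occupation of the mode in excess of its coherent part is therefore
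\[
\tfrac14(V+V'-2)\ge\tfrac14(V+V^{-1}-2)=\sinh^2r .
\]
The middle expression is convex in $V$, and decreasing for $V\le1$. In any decomposition of the state as a mixture, the average variance is at most $V$. By Jensen's inequality, every such decomposition contains on average at least $n_{\rm sq}$ excess quanta.

The squeezed modes are built from real functions $u\in H^2(0,T)$ with $u=\dot u=0$ at both ends. With $k_e=\bm e\cdot\bm k$, set
\begin{equation}\label{mode}
g=k_e\Big(-u+i\,\frac{M\ddot u}{2D}\Big)\quad\text{on }\G,
\end{equation}
\begin{equation}
\sigma_F^2=\int_0^TDu^2dt,\qquad\sigma_X^2=\int_0^T\frac{M^2\ddot u^2}{4D}dt,\qquad K=\frac{\sigma_F}{\sigma_X}.
\end{equation}
Then $\int|g|^2d\nu=\sigma_F^2+\sigma_X^2$. The real part of $g$ measures the radiated momentum. The imaginary part measures the acceleration of the source, as read from the phase of the wave.

\begin{theorem}\label{t1}
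Under \textup{(a)} and \textup{(b)}, the mode~\eqref{mode}, once normalised, satisfies
\begin{equation}\label{upper}
\sqrt V\le\frac{\sqrt{1+(\eta+\vartheta^2)K^2}+\frac13\sqrt N\,\vartheta^3}{\sqrt{1+K^2}} .
\end{equation}
There is an orthogonal sequence of such modes with
\begin{equation}\label{Kj}
K_j\ge\frac{2D_{\min}T^2}{M\xi_j^2},\qquad j=1,2,\dots,
\end{equation}
with equality for constant $D$. Here $\xi_j$ are the positive roots of $\cos\xi\cosh\xi=1$, so $\xi_1=4.730\ldots$ and $\xi_j<(j+1)\pi$.
\end{theorem}

\begin{proof}
Insert~\eqref{mode} in~\eqref{Q}. Under inversion $g$ and $\theta$ are odd, so the term $\re g\cos\theta$ integrates to zero.

Next write $\sin\theta=\theta-(\theta-\sin\theta)$. The boundary conditions on $u$ give
\[
\int_0^T\ddot u\,dt=\int_0^Tt\,\ddot u\,dt=0,\qquad\int_{t'}^T(t-t')\,\ddot u(t)\,dt=u(t').
\]
By (b) and~\eqref{xt}, the term linear in $\theta$ is
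\begin{equation}\label{cancel}
-2\int\im g\;\theta\,d\nu=-\int_0^TM\ddot u\;\bm e\cdot\bm x(t)\,dt=\int_{\G\cup\U}u\,k_e\,d\tP .
\end{equation}
The initial position and momentum have dropped out. On $\G$ the last integrand equals $-\re g$, so it cancels the shot noise in~\eqref{Q}. What remains is
\begin{equation}\label{rest}
Q\Psi=\Big[\int_\G(g\,e^{i\theta}-\re g)\,d\tP+\int_\U u\,k_e\,d\tP+2\int\im g\,(\theta-\sin\theta)\,d\nu\Big]\varphi .
\end{equation}

For the first integral we use
\[
|g\,e^{i\theta}-\re g|^2=(\im g)^2+2(\re g)^2(1-\cos\theta)+2\re g\,\im g\,\sin\theta .
\]
The last term is odd under inversion, and $2(1-\cos\theta)\le\theta^2$. By~\eqref{ito}, the first two integrals in~\eqref{rest} together have squared norm at most $\sigma_X^2+\vartheta^2\sigma_F^2+\eta\,\sigma_F^2$.

Since $|\theta-\sin\theta|\le|\theta|^3/6$, the third integral has norm at most
\[
\tfrac13\vartheta^3\int|\im g|\,d\nu\le\tfrac13\vartheta^3\sqrt N\,\sigma_X .
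\]
The standard deviation of $Q$ is at most $\|Q\Psi\|$. Dividing by $(\sigma_F^2+\sigma_X^2)^{1/2}$ gives~\eqref{upper}.

For the second statement, take the eigenfunctions $u_j$ of the clamped problem
\[
\frac{d^2}{dt^2}\Big(\frac{M^2\ddot u}{4D}\Big)=K^{-2}Du .
\]
They are orthogonal in both quadratic forms $\sigma_F^2$ and $\sigma_X^2$, so $\re\int g_i^*g_j\,d\nu=0$ for $i\ne j$. The imaginary part is $\frac M2\int(\ddot u_iu_j-u_i\ddot u_j)\,dt=0$. The modes are therefore orthogonal.

Finally, $K^2\ge(2D_{\min}/M)^2\int u^2dt\big/\!\int\ddot u^2dt$. The clamped operator $d^4/dt^4$ has eigenvalues $(\xi_j/T)^4$, and the min--max principle gives~\eqref{Kj}.
\end{proof}

For a well-localised source, Theorem~\ref{t1} reads $V\lesssim\eta+K^{-2}$. No other choice of mode can do parametrically better.

\begin{theorem}\label{t2}
Under \textup{(a)}, every normalised graviton mode supported in $[0,T]$ satisfies
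\begin{equation}\label{low1}
V\ge\frac1{4N\vartheta^2+2}.
\end{equation}
If $\mathsf D'(t)\ge\eta'\,\mathsf D(t)$ as matrices for all $t$, it also satisfies
\begin{equation}\label{low2}
\sqrt V\ge\sqrt{\frac{\eta'}{1+\eta'}}-\vartheta-\sqrt N\,\vartheta^2 .
\end{equation}
\end{theorem}

\begin{proof}
Any part of the mode supported where $\beta=0$ is in the vacuum. It only replaces $V$ by a weighted average of $V$ and $1$, so we may assume the form used in~\eqref{AA}.

Put $B=A-\int g^*d\nu$. By~\eqref{AA} and the Cauchy--Schwarz inequality,
\[
\|B\Psi\|\le\int|g|\,\|\theta\varphi\|\,d\nu\le\sqrt N\,\vartheta .
\]
Hence $V+V'\le4\|B\Psi\|^2+2\le4N\vartheta^2+2$. Together with $VV'\ge1$ this gives~\eqref{low1}.

For~\eqref{low2}, rewrite~\eqref{Q} as
\[
Q\Psi=\Big[2\int(\re g-\im g\;\theta)\,d\nu+\int g\,d\tP\Big]\varphi+R,
\]
\[
R=\Big[2\int\re\big\{g\,(e^{i\theta}-1-i\theta)\big\}d\nu+\int g\,(e^{i\theta}-1)\,d\tP\Big]\varphi .
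\]
Cauchy--Schwarz and~\eqref{ito} give $\|R\|\le\sqrt N\vartheta^2+\vartheta$.

By~\eqref{xt}, $Q\Psi-R$ is the sum of a non-random vector and $\int(g+\bm w\cdot\bm k)\,d\tP\,\varphi$, for some real non-random function $\bm w(t)$. The stochastic integral is orthogonal to all non-random vectors, including $\langle Q\rangle\varphi$. With $W^2=\int\bm w\cdot\mathsf D\bm w\,dt$, its squared norm is
\[
\int_\G|g+\bm w\cdot\bm k|^2d\nu+\int\bm w\cdot\mathsf D'\bm w\,dt\ \ge\ (1-W)^2+\eta'W^2\ \ge\ \frac{\eta'}{1+\eta'} .
\]
The triangle inequality completes the proof.
\end{proof}

\begin{corollary}\label{c3}
Let a steady source emit only gravitons of frequency $k$. Let $qkP$, with $\frac13\le q\le1$, be the largest eigenvalue of $\mathsf D$, and suppose $\vartheta_0\le s$. If
\[
K_1=\frac{2q}{\xi_1^2}\,\frac{kPT^2}{M}
\]
lies in the range $1\le K_1\le N^{1/4}/100$, then the largest squeezing of any mode in $[0,T]$ obeys
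\begin{equation}\label{sharp}
\ln K_1-0.001\le r_{\max}\le\ln K_1+4.3 .
\end{equation}
\end{corollary}

\begin{proof}
With $P=kN/T$ and $D_+=qkP$, Eq.~\eqref{theta} gives $s^2=\xi_1^4K_1^2/(12qN)$. Thus $\vartheta\le3s\le34K_1/\sqrt N$. In the stated range, $\vartheta K_1\le0.0034$ and $\frac13\sqrt N\vartheta^3<2\times10^{-4}$. Now use~\eqref{upper} and~\eqref{low1}.
\end{proof}

The condition on $\vartheta_0$ can be met for large $K_1$, since a minimal wave packet has $\vartheta_0\sim k\sqrt{T/M}\sim s/\sqrt{K_1}$. The quantity $kPT^2/M$ is the fraction of the mass radiated, multiplied by the total phase of the wave. It is purely classical, which is why no Planck suppression appears.

\subsection*{\emph{Phenomenology of the Gravitational Atom}}

Let $\alpha=GM\mu_b$, and let $\epsilon M$ be the initial mass of the $2p$ cloud. Its annihilation line has~\cite{BCP}
\begin{equation}
k\simeq2\mu_b,\qquad P(t)=\frac{c_0\,\epsilon^2\alpha^{14}}{G\,(1+t/\tau)^2},\qquad\mu_b\tau=\frac1{c_0\,\epsilon\,\alpha^{13}},
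\end{equation}
where we adopt $c_0=(484+9\pi^2)/23040\simeq0.0249$. Inserting $D\ge kP/3$ in~\eqref{Kj} gives
\begin{equation}\label{Kcloud}
K_j\ge\frac{4}{3c_0\,\xi_j^2\,\alpha^{13}}\Big(\frac{T}{T+\tau}\Big)^2 .
\end{equation}

The DMSV benchmark has $\alpha=0.1$ and a spin-down of $0.1$, that is $\epsilon\simeq10^{-2}$. We take $M=10M_\odot$ and $T=\tau/2\simeq2\times10^{16}/\mu_b$, slightly shorter than the lifetime used in~\cite{Letter}. Then $N\simeq1.4\times10^{76}$ and $K_1\ge2.66\times10^{12}$.

With $D_+=kP(0)$, Eq.~\eqref{theta} gives $s\simeq8\times10^{-25}$. For $\eta=0$ and $\vartheta_0\le s$, the two theorems yield
\begin{equation}\label{bench}
28.6\le r_{\max}\le34.0,\qquad\sinh^2r_1>10^{24}.
\end{equation}
The lower bound needs only $\vartheta\le10^{-14}$. This count exceeds the DMSV ceiling by seventeen orders of magnitude, for the same cloud. It is also a lower bound for one explicit mode, whereas~\eqref{dmsv} is an upper bound on a sum over modes.

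Real clouds differ from this benchmark in two important ways, which we can only estimate.

\emph{Axion emission.} A quartic coupling $\lambda=\mu_b^2/f^2$ converts three bound axions into a free one of energy $3\mu_b$. For a cloud of $N_b$ axions the power is~\cite{Baryakhtar}
\[
P_3\simeq1.5\times10^{-8}\,\alpha^{17}\mu_b^2\lambda^2N_b^3 .
\]
Since $\operatorname{tr}\mathsf D'=\frac83\mu_bP_3$ and $D\ge\frac23\mu_bP$, we may take
\[
\eta=4P_3/P\simeq1.5\times10^{-3}\,(M_{\rm Pl}/f)^4\,\epsilon\,\alpha^6 .
\]
By power counting, gravity alone induces the same process with $f\sim M_{\rm Pl}$. We have not computed its coefficient. We adopt $\eta=\epsilon\alpha^6$, several hundred times the value for $f=M_{\rm Pl}$.

\emph{Self-gravity.} It was recently found that the cloud's own gravity populates the $322$ level, after which axions are ejected~\cite{Boskovic,Foster}. This ends the single-level era well before $\tau$, and it affects the DMSV benchmark as much as ours.

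The $322$ level acquires an $s$-wave admixture of amplitude $\sim\epsilon$, which the horizon absorbs at a rate $\sim\alpha^5\mu_b$. We therefore estimate its growth rate as $\epsilon^2\alpha^5\mu_b$. We end the window after $100$ e-folds, well short of the $\ln N_b\gtrsim170$ needed to fill the level. Then $K_1\propto\alpha^3/\epsilon^2$, so \emph{lighter} clouds squeeze more. A cloud with $\epsilon=10^{-4}$ arises when the initial spin exceeds its saturation value by about $10^{-3}$.

\begin{table}[t]
\caption{Lower bounds from Theorem~\ref{t1} and Eq.~\eqref{Kcloud}, for $\alpha=0.1$, $M=10M_\odot$ and $\vartheta\le10^{-14}$. The values of $\eta$ and $T$ are inputs. The last column is the DMSV upper limit~\eqref{dmsv} for the same window, with $r_{\rm tot}\propto\epsilon$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
&$\epsilon$&$\mu_bT$&$\eta$&$K_1$&$r_1$&$n_{\rm sq}$&$r_{\rm tot}$\\ \hline
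DMSV benchmark&$10^{-2}$&$2\times10^{16}$&$0$&$2.6\times10^{12}$&$28.6$&$10^{24}$&$7$\\
With axion emission&$10^{-2}$&$2\times10^{16}$&$10^{-8}$&$2.6\times10^{12}$&$9.2$&$3\times10^{11}$&$7$\\
Both effects, heavy cloud&$10^{-2}$&$10^{11}$&$10^{-8}$&$148$&$4.9$&$5\times10^{3}$&$0.02$\\
Both effects, light cloud&$10^{-4}$&$10^{15}$&$10^{-10}$&$1.4\times10^{6}$&$11.5$&$10^{10}$&$0.02$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} collects the results. In the second row, $n_{\rm sq}$ sums the more than $2.4\times10^4$ modes with $K_j\ge10^4$, each of which holds about $1.25\times10^7$ quanta or more. In the last row it sums the first five modes. In the last two rows, pair production yields less than one graviton.

The mechanism does not need axions. Consider an equal-mass BH binary on a circular orbit with velocity $v$. At quadrupole order~\cite{Peters}, $k=2v^3/GM$, $P=2v^{10}/5G$, and the time to merger is $t_c=5GM/64v^8$. The angular pattern $1+6\cos^2\iota+\cos^4\iota$ gives $D=\frac{11}{21}kP$ along the orbital axis, and $D$ increases with time. For $T=t_c/2$, Eq.~\eqref{Kj} gives $K_1\ge5.7\times10^{-5}v^{-3}$. An isolated binary starting at $v=2\times10^{-3}$ thus reaches $r_1\ge8.8$.

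\subsection*{\emph{Remarks on robustness and detection}}

The Hamiltonian~\eqref{H} omits mass loss, Doppler shifts, internal fluctuations and the horizon. Some of these are far larger than $1/K$, so one may worry that they spoil the cancellation~\eqref{cancel}. That cancellation, however, expresses momentum conservation, and it can be derived without~\eqref{H}.

We work to first order in fluctuations about the classical waveform, and allow $M=M(t)$. Let $p(t)$ be the component along $\bm e$ of the momentum not yet radiated, and define $x(t)$ by $M\dot x=p$. Let $F[u]$ and $F'[u]$ be the fluctuations of the full momentum fluxes in gravitons and in other species, integrated against $u$. Let $X(t)$ be the \emph{apparent} position of the source, that is, the linear functional of the outgoing GW that reads the displacement along $\bm e$ from its phase.

With $h=d(M\dot u)/dt$, the operator
\[
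Q=-F[u]-\int hX\,dt
\]
is a quadrature of the outgoing gravitons. For~\eqref{H} it is the quadrature of the mode~\eqref{mode}. Let $\sigma_F$ and $\sigma_X$ now denote the vacuum standard deviations of its two terms, and set $K=\sigma_F/\sigma_X$.

\begin{proposition}\label{p4}
Define $\eta$ and $S$ by $\operatorname{Var}F'[u]=\eta\,\sigma_F^2$ and $\operatorname{Var}\int h\,(X-x)\,dt=S\sigma_X^2$. If $K>1$, the variance of $Q$ in units of its vacuum value obeys
\begin{equation}\label{robust}
\sqrt V\le\frac{K\sqrt\eta+\sqrt S}{K-1}.
\end{equation}
\end{proposition}

\begin{proof}
Two integrations by parts and momentum balance give
\[
\int hx\,dt=\int u\,\dot p\,dt=-F[u]-F'[u].
\]
Hence $Q=F'[u]-\int h\,(X-x)\,dt$, whose standard deviation is at most $\sqrt\eta\,\sigma_F+\sqrt S\,\sigma_X$. In the vacuum, the standard deviation of $Q$ is at least $\sigma_F-\sigma_X$.
\end{proof}

The internal physics thus enters through $S$, which equals $1$ for~\eqref{H}. It lowers $r$ by at most about $\frac12\ln S$. To remove the squeezing, the apparent position would have to stray from $x$ by as much as the whole recoil displacement.

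The expected corrections are much smaller than that. Aberration contributes $\sqrt S\sim K/(kT)\lesssim\epsilon$. Hawking quanta add less than one quantum per mode. The centre of a cloud of radius $R\simeq5/(\alpha\mu_b)$ fluctuates by about $R/\sqrt{N_b}$, which contributes $(kR)^2N/N_b$ to $S$. This is of order $10^3$ for the benchmark and of order $1$ for the light cloud, even before the fast oscillations are averaged out. Fluctuations of the overall phase and amplitude of the source are even under inversion, so they do not enter the odd mode~\eqref{mode} at linear order.

Isolation is essential. Unmonitored forces from gas or stars add to $\eta$, and can be expected to dominate in a galaxy. Also, as with any laser-driven squeezer, the quadrature is defined relative to the carrier wave. An unknown phase or position of the source gives a mixture of rotated or translated copies of the state described here.

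Finally, the squeezed mode is a dipole over the whole sky. Gravitons that miss a detector act as the unobserved species in Theorem~\ref{t2}. A small aperture therefore has $\eta'\gg1$, and retains essentially no noise reduction. This agrees with the conclusions of~\cite{Miyauchi,Fang} for other squeezed states. Our result concerns the state that the source emits, and it does not bring a terrestrial detection closer.

\begin{tcolorbox}[colback=white,colframe=black,title=\textbf{Main Result},boxrule=0.8pt,arc=2mm]
A freely recoiling source squeezes its own gravitational radiation, with $r=\ln(kPT^2/M)+O(1)$, until momentum lost to other particles stops the variance at $V\sim\eta$. For the DMSV benchmark this gives $r\ge28.6$ and more than $10^{24}$ squeezed gravitons in one mode, compared with at most $10^6$--$10^7$ from pair production. With our estimates of axion emission and self-gravity, a light cloud still emits about $10^{10}$.
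\end{tcolorbox}

\end{document}
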